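\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\ASpe}{\operatorname{AutSpe}}
\newcommand{\ISpe}{\operatorname{InnSpe}}
\newcommand{\link}{\operatorname{link}}
\newcommand{\Pc}{\operatorname{Pc}}
\newcommand{\Char}{\operatorname{Char}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Acylindrical hyperbolicity and discreteness]{Acylindrical hyperbolicity and discreteness in graph products and their automorphism groups}
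\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a graph product of arbitrary groups over a graph of any cardinality. First, we classify the acylindrically hyperbolic subgroups of $G$. When the graph is irreducible and has at least two vertices, a parabolically full subgroup $H$ is virtually cyclic or acylindrically hyperbolic if and only if $\Inn(H)$ is discrete in the topology of pointwise convergence. This removes the finite star base hypothesis from a theorem of Paolini and Rabideau. Second, for the same graphs and $G\not\cong D_\infty$, we prove that $\Aut(G)$ is acylindrically hyperbolic if and only if it is discrete, and likewise for the group of pure conjugating automorphisms. No finite generation is assumed. If the graph is connected, the criterion holds for every group between $\Inn(G)$ and $\Aut(G)$. We show that this last statement fails for the free group of infinite rank.
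\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a simplicial graph $\Gamma$ with vertex set $V$, and a family $\cG=(G_v)_{v\in V}$ of non-trivial groups. Green's graph product $G=\Gamma\cG$ \cite{Green} is the universal group generated by the $G_v$ in which the groups at adjacent vertices commute. Free products, direct sums, and right-angled Artin and Coxeter groups all arise in this way.

Paolini and Rabideau \cite{PR} recently studied graph products over infinite graphs. They found that one combinatorial condition, the existence of a finite star base, controls both the acylindrical hyperbolicity of $G$ and the discreteness of $\Inn(G)$. Their work suggests two questions:
\begin{enumerate}[(1)]
\item exactly which subgroups of $G$ are acylindrically hyperbolic?
\item when is an automorphism group of $G$ acylindrically hyperbolic?
\end{enumerate}
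In the irreducible case, both have an answer in terms of discreteness. Throughout, automorphism groups carry the topology of pointwise convergence. Thus $A\leq\Aut(K)$ is \emph{discrete} if some finite subset of $K$ is fixed pointwise by no non-trivial element of $A$.

We keep the terminology of \cite{PR}. Write $N(v)$ for the set of neighbors of $v$, and $N^*(v)=N(v)\cup\{v\}$. The graph $\Gamma$ is \emph{irreducible} if its complement is connected. For an irreducible graph with at least two vertices, a \emph{star base} is a set $S\subseteq V$ with $\bigcap_{s\in S}N^*(s)=\varnothing$. A \emph{component witness set} is a set of vertices that meets each connected component of $\Gamma\setminus N^*(v)$, for each $v$.

\subsection{Subgroups of graph products}
For $S\subseteq V$ put $G_S=\langle G_v:v\in S\rangle$. The conjugates of these subgroups are called \emph{parabolic}, and a subgroup lying in no proper parabolic subgroup is \emph{parabolically full}. Every finite set $F\subseteq G$ lies in a smallest parabolic subgroup $\Pc(F)$. The normalizer of a parabolic subgroup $P$ splits canonically as $P\times P^\perp$ (see Section~\ref{sec:prelim}).

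Let $\Gamma$ be irreducible with at least two vertices. Minasyan and Osin \cite[Theorem~2.12]{MO} showed that if $\Gamma$ is finite, then parabolically full subgroups are virtually cyclic or acylindrically hyperbolic. This was extended to graphs with a finite star base in \cite[Theorem~1.1]{PR}. That hypothesis is necessary for subgroups meeting every vertex group non-trivially \cite[Theorem~1.2]{PR}, but not in general \cite[Remark~3.9]{PR}. Our first result gives the exact condition.

\begin{theorem}\label{thm:full}
Let $\Gamma$ be irreducible with at least two vertices, and let $H\leq G$ be parabolically full. The following are equivalent.
\begin{enumerate}[(1)]
\item $H$ is virtually cyclic or acylindrically hyperbolic.
\item $\Inn(H)$ is discrete in $\Aut(H)$.
\item $H\cap\Pc(F)^\perp$ is finite for some finite set $F\subseteq H$.
\end{enumerate}
\end{theorem}

A finite star base provides a finite $F\subseteq H$ with $\Pc(F)^\perp=1$, so Theorem~\ref{thm:full} contains \cite[Theorem~1.1]{PR}. Irreducibility and fullness can also be dropped. Here the \emph{rank} of a conjugate of $G_S$ is $|S|$, and its \emph{irreducible factors} correspond to the components of the complement graph on $S$.

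\begin{theorem}\label{thm:all}
Let $G$ be any graph product. A subgroup $H\leq G$ is acylindrically hyperbolic if and only if there are a finite set $F\subseteq H$ and an irreducible factor $P$ of $\Pc(F)$ such that $H\cap P^\perp$ is finite and one of the following holds:
\begin{enumerate}[(a)]
\item $P$ has rank at least two and $H$ is not virtually cyclic;
\item $P$ has rank one, $H\leq P\times P^\perp$, and the projection of $H$ to $P$ is acylindrically hyperbolic.
\end{enumerate}
\end{theorem}

Case (b) refers the question to a vertex group, which is unavoidable since the vertex groups are arbitrary. Both theorems are proved in Section~\ref{sec:subgroups}. As in \cite{MO,PR}, we use the Bass--Serre trees of standard amalgams. The additional step is to compute the stabilizer of a long piece of an axis exactly.

\subsection{Automorphism groups}
Genevois and Martin \cite[Theorem~E]{GM} proved that $\Aut(G)$ is acylindrically hyperbolic when $\Gamma$ is a finite atomic graph and the vertex groups are finitely generated. Genevois \cite{Gen} treated finite irreducible graphs with finitely generated, graphically irreducible vertex groups. Escalier and Horbez \cite[Theorem~A.27]{EH} removed graphical irreducibility. Genevois and Horbez \cite{GH} treated finitely generated groups with infinitely many ends, and pointed out that their theorem is false without finite generation.

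We determine precisely what finite generation should be replaced by. As in \cite{PR}, $\ASpe(G)$ is the group of automorphisms taking each $G_v$ to a conjugate of itself. Its subgroup $\ISpe(G)$ consists of those that agree on each $G_v$ with some inner automorphism of $G$.

\begin{theorem}\label{thm:aut}
Let $\Gamma$ be irreducible with at least two vertices, and suppose $G\not\cong D_\infty$. Each of the groups $\Aut(G)$, $\ASpe(G)$ and $\ISpe(G)$ is acylindrically hyperbolic if and only if it is discrete.
\end{theorem}

The automorphism group of a finitely generated group is discrete, so this recovers the results on graph products just quoted. It also applies to every non-trivial free product other than $D_\infty$, whether or not it has a Grushko decomposition. Theorem~\ref{thm:aut} is deduced from a statement about intermediate groups.

\begin{theorem}\label{thm:between}
Let $\Gamma$ and $G$ be as in Theorem~\ref{thm:aut}, and let $\Inn(G)\leq A\leq\Aut(G)$. Assume one of the following:
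\begin{enumerate}[(a)]
\item $\Gamma$ is connected;
\item some finite subset of $G$ lies in no proper free factor of $G$;
\item $\Gamma$ has finitely many connected components and $A\leq\ASpe(G)$.
\end{enumerate}
Then $A$ is acylindrically hyperbolic if and only if $A$ is discrete.
\end{theorem}

Some such assumption is needed, by Proposition~\ref{prop:example}. Combining Theorem~\ref{thm:aut} with the topological results of \cite{PR} gives explicit criteria.

\begin{corollary}\label{cor:explicit}
Let $\Gamma$ and $G$ be as in Theorem~\ref{thm:aut}.
\begin{enumerate}[(1)]
\item $\ASpe(G)$ is acylindrically hyperbolic if and only if $\Gamma$ has a finite component witness set, all the groups $\Aut(G_v)$ are discrete, and all but finitely many of them are trivial.
\item The same holds for $\ISpe(G)$, with $\Inn(G_v)$ in place of $\Aut(G_v)$.
\item If $G$ is countable, then $\Aut(G)$ is acylindrically hyperbolic if and only if it is countable.
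\end{enumerate}
\end{corollary}

Several ideas in the proofs have earlier sources. Genevois \cite{Gen} let $\Aut(G)$ act on a graph of commuting subgroups, related to the extension graph of Kim and Koberda \cite{KK}, and reduced the WPD property to the study of automorphisms fixing an element. Our use of separating balls is modeled on Manning's bottleneck criterion \cite{Man} and Hagen's contact graph \cite{Hag}. Lemma~\ref{lem:persist} plays the role of the persistence of long intersections in \cite{GH}. The arguments of \cite{Gen,GH} pass to limiting actions on real trees. We use instead a version of Whitehead's reduction \cite{Wh}, phrased through the crossings that underlie Guirardel's core \cite{Gui}.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} recalls the results we quote. Section~\ref{sec:subgroups} classifies subgroups. Section~\ref{sec:criterion} gives a criterion for passing from a normal subgroup to an ambient group. It is verified for connected graphs in Section~\ref{sec:connected} and for free products in Section~\ref{sec:free}. Section~\ref{sec:aut} proves the results on automorphism groups and constructs the counterexample.

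\section{Preliminaries}\label{sec:prelim}

\subsection{Parabolic subgroups}
For $S\subseteq V$ let $\link(S)=\bigcap_{s\in S}N(s)$, with $\link(\varnothing)=V$. A non-empty set $S$ is \emph{irreducible} if it spans an irreducible subgraph.

\begin{fact}\label{fact:par}
The following hold for every graph $\Gamma$.
\begin{enumerate}[(1)]
\item $G_S\cap G_{S'}=G_{S\cap S'}$ and $N_G(G_S)=G_S\times G_{\link(S)}$ \cite[Lemma~3.3, Proposition~3.13]{AM}.
\item If $pG_Sp^{-1}\leq qG_{S'}q^{-1}$, then $S\subseteq S'$, and a single element conjugates these two subgroups to $G_S$ and $G_{S'}$ \cite[Lemma~2.14]{PR}.
\item A finite set $F\subseteq G$ lies in a smallest parabolic subgroup $\Pc(F)$, which is conjugate to $G_S$ for a finite $S$ \cite[Proposition~3.10]{AM}.
\item If $H$ is parabolically full and $D\subseteq V$ is finite, there is a finite $F\subseteq H$ with $\Pc(F)$ conjugate to $G_S$ for some $S\supseteq D$ \cite[Corollary~3.3]{PR}.
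\item If $F$ is finite and $\Pc(F)=G_S$, with $S$ irreducible and $|S|\geq2$, then $\Pc(h)=G_S$ for some $h\in\langle F\rangle$ (\cite[Theorem~6.16]{MO}; see the proof of \cite[Lemma~3.6]{PR}).
\end{enumerate}
\end{fact}

Let $P=pG_Sp^{-1}$. We call $S$ the \emph{type} of $P$ and put $P^\perp=pG_{\link(S)}p^{-1}$. The \emph{irreducible factors} of $P$ are the groups $pG_{S_i}p^{-1}$, where the $S_i$ are the maximal irreducible subsets of $S$. By (1) and (2), these notions depend only on $P$, and $N_G(P)=P\times P^\perp$ is parabolic. Moreover, for parabolic $P$ and $Q$,
\begin{equation}\label{eq:perp}
P\leq Q\ \Longrightarrow\ Q^\perp\leq P^\perp,
\qquad\qquad
P\leq Q^\perp\iff Q\leq P^\perp .
\end{equation}
If $P\leq Q$, then each irreducible factor of $P$ lies in a unique irreducible factor of $Q$, and $P=Q$ if the types agree. If $P$ has irreducible factors $P_1,\dots,P_k$, then $P=P_1\times\dots\times P_k$ and $P^\perp=\bigcap_iP_i^\perp$.

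If $\Gamma$ is irreducible with at least two vertices, then $Z(G)=1$, and $G$ is virtually cyclic only when $G\cong D_\infty$ \cite[Lemma~3.11, Theorem~3.14]{PR}. We identify a centerless group with its group of inner automorphisms. For $\Inn(G)\leq A\leq\Aut(G)$ and $F\subseteq G$, the centralizer $C_A(F)$ is then the pointwise stabilizer of $F$ in $A$.

\subsection{Trees}
Trees are simplicial and actions on them have no inversions. For edges $a,b$, we write $[a,b]$ for the smallest segment containing both, and $(a,b)$ for its part strictly between $a$ and $b$. The set $\Char(x)$ is the fixed subtree of $x$ if $x$ is elliptic, and the axis of $x$ if $x$ is hyperbolic. If $x$ and $y$ commute, then $\Char(x)\cap\Char(y)\neq\varnothing$.

For $v\in V$, let $T_v$ be the Bass--Serre tree of
\[
G=G_{V\setminus\{v\}}*_{G_{N(v)}}G_{N^*(v)},
\]
with base edge $e_v$. Fix $1\neq a_v\in G_v$. For an edge $e=he_v$ put $x_e=ha_vh^{-1}$. This is well defined because $G_{N(v)}$ centralizes $a_v$. The map $e\mapsto x_e$ is equivariant, and $x_e$ fixes an endpoint of $e$. The stabilizer of $e$ is $\Pc(x_e)^\perp$, and in particular it centralizes $x_e$.

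\subsection{Acylindrical hyperbolicity}
Let a group $K$ act on a hyperbolic geodesic space. A loxodromic element $g$ is \emph{WPD for $K$} if, for some (equivalently, every) point $o$ and every $R\geq0$, there is $M\geq1$ such that only finitely many elements of $K$ move both $o$ and $g^Mo$ by at most $R$. Two loxodromic elements are \emph{independent} if they have no common fixed point at infinity.

\begin{fact}\label{fact:ah}
\leavevmode
\begin{enumerate}[(1)]
\item A group with a loxodromic WPD element is virtually cyclic or acylindrically hyperbolic \cite[Theorem~1.2]{Osin}.
\item A hyperbolic isometry of a tree is WPD if its axis contains a segment with finite pointwise stabilizer \cite[Corollary~4.3]{MO}.
\item A loxodromic WPD element $g\in K$ lies in a unique maximal virtually cyclic subgroup $E(g)$, which contains $C_K(g)$. If $h\notin E(g)$, then $g$ and $hgh^{-1}$ are independent \cite[Proposition~6]{BF}, \cite[Lemma~6.5, Corollary~6.6]{DGO}.
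\item In a non-elementary acylindrical action, loxodromic elements are WPD, and every infinite normal subgroup contains two independent ones \cite[Theorem~1.1 and Section~7]{Osin}.
\item If $M\trianglelefteq K$ is finite, then $K$ is acylindrically hyperbolic if and only if $K/M$ is \cite[Lemma~1]{MO2}.
\end{enumerate}
\end{fact}

By (3), two independent loxodromic WPD elements have finite common centralizer.

\begin{lemma}\label{lem:normal}
Let $M,M'$ be infinite normal subgroups of an acylindrically hyperbolic group $K$. Then $M\cap M'$ is infinite, and $C_K(F)$ is finite for some finite $F\subseteq M$.
\end{lemma}

\begin{proof}
Take for $F$ two independent loxodromic elements of $M$, and let $g\in F$. If $M\cap M'$ were finite, the commutators $[g,m']$ with $m'\in M'$ would take finitely many values. Then $C_{M'}(g)$ would have finite index in $M'$, so $M'$ would be virtually cyclic. This contradicts Fact~\ref{fact:ah}(4).
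\end{proof}

\section{Acylindrically hyperbolic subgroups}\label{sec:subgroups}

\begin{lemma}\label{lem:axis}
Let $F\subseteq G$ be finite, and let $P$ be an irreducible factor of $\Pc(F)$ of rank at least two. Let $v$ belong to the type of $P$. Then some $h\in\langle F\rangle$ is hyperbolic on $T_v$, and its axis contains a non-degenerate segment whose pointwise stabilizer in $G$ is $P^\perp$.
\end{lemma}

\begin{proof}
After conjugating, assume $P=G_S$. The projection of $F\subseteq P\times P^\perp$ to $P$ has parabolic closure $P$, by minimality of $\Pc(F)$. So Fact~\ref{fact:par}(5) gives $h=h_1h_2\in\langle F\rangle$ with $\Pc(h_1)=P$ and $h_2\in P^\perp$. The set $S$ is contained in neither $V\setminus\{v\}$ nor $N^*(v)$. Hence $h_1$ is hyperbolic on $T_v$. Call its axis $\ell$.

Each vertex group fixes an endpoint of $e_v$, so the edges $se_v$ with $s\in P$ form a $P$-invariant subtree, which must contain $\ell$. Thus $x_e\in P$ for every edge $e$ of $\ell$. By \eqref{eq:perp}, $P^\perp$ fixes $\ell$ pointwise. In particular $h$ is hyperbolic with axis $\ell$.

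For a non-degenerate segment $I\subseteq\ell$, put $R_I=\Pc(\{x_e:e\subseteq I\})\leq P$. Choose $I$ so that $R=R_I$ has maximal rank. Then $R_J=R$ for all $J\supseteq I$, so $h_1Rh_1^{-1}=R_{h_1I}\leq R$. The types agree, so $h_1$ normalizes $R$. Therefore $P=\Pc(h_1)\leq R\times R^\perp$. If $S'$ is the type of $R$, this gives
\[
\varnothing\neq S'\subseteq S\subseteq S'\cup\link(S').
\]
Since $S$ is irreducible, $S'=S$ and $R=P$.

Now let $y$ fix $I$ pointwise. For each edge $e$ of $I$ we have $\Pc(y)\leq\Pc(x_e)^\perp$, and hence $x_e\in\Pc(y)^\perp$ by \eqref{eq:perp}. So $P=R_I\leq\Pc(y)^\perp$, and $y\in P^\perp$ by \eqref{eq:perp} again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
The implication (1)$\Rightarrow$(2) holds for every group \cite[Lemma~2.22]{PR}.

Assume (2), so that $C_H(F)=Z(H)$ for some finite $F\subseteq H$. If $Z(H)=1$, then $H\cap\Pc(F)^\perp\leq C_H(F)=1$. Otherwise take $1\neq z\in Z(H)$. Then $H$ normalizes $\Pc(z)$, so $\Pc(z)\times\Pc(z)^\perp=G$ by fullness. Irreducibility gives $\Pc(z)^\perp=1$. In both cases (3) holds.

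Assume (3). Adding the elements of $H\cap\Pc(F)^\perp$ to $F$, we may suppose that $H\cap\Pc(F)^\perp=1$. The type of $\Pc(F)$ lies in a finite irreducible set $D$ with $|D|\geq2$. By Fact~\ref{fact:par}(4), there is a finite set $F'$ with $F\subseteq F'\subseteq H$ such that the type of $\Pc(F')$ contains $D$. Let $P$ be the irreducible factor of $\Pc(F')$ whose type contains $D$. Then $\Pc(F)\leq P$ by Fact~\ref{fact:par}(2), so $H\cap P^\perp=1$. Now Lemma~\ref{lem:axis} and Fact~\ref{fact:ah}(1),(2) give (1).
\end{proof}

We record the case $H=G$ of this argument for later use.

\begin{corollary}\label{cor:segment}
Let $\Gamma$ be irreducible with at least two vertices, and suppose that $\Inn(G)$ is discrete. Then some $g\in G$ is hyperbolic on some $T_v$, and its axis contains a non-degenerate segment with trivial pointwise stabilizer.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
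In case (a), $H$ is acylindrically hyperbolic by Lemma~\ref{lem:axis} and Fact~\ref{fact:ah}(1),(2). In case (b), use Fact~\ref{fact:ah}(5).

Conversely, let $g\in H$ be loxodromic for a non-elementary acylindrical action of $H$. Let $P_1,\dots,P_k$ be the irreducible factors of $\Pc(g)$, and write $g=g_1\cdots g_k$ with $g_i\in P_i$. Below, $F$ and $F'$ range over the finite subsets of $H$ containing $g$. Let $P_i(F)$ be the irreducible factor of $\Pc(F)$ containing $P_i$. It increases with $F$, and every element of $F$ normalizes it. Hence
\[
K_i=H\cap\bigcap_FP_i(F)^\perp
\]
is normal in $H$. The group $\bigcap_iK_i\leq\Pc(g)^\perp$ centralizes $g$ and meets $\langle g\rangle$ trivially, so it is finite. By Lemma~\ref{lem:normal}, some $K_i$ is finite, say $K_1$.

Choose $F$ so that $J=\{j:P_j\leq P_1(F)\}$ is as large as possible, and put $P=P_1(F)$. Write $g=g'g''$, where $g'=\prod_{j\in J}g_j\in P$. By the choice of $J$, we have $g''\in P_1(F')^\perp$ for every $F'\supseteq F$.

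We claim that $M=H\cap P^\perp$ is finite. Let $x\in M$. Both $x$ and $g''$ commute with $g'$, so $[x,g]=[x,g'']$. This element lies in $P_1(F')^\perp$ whenever $F'\supseteq F\cup\{x\}$, and hence it lies in $K_1$. Therefore $C_M(g)$ has finite index in $M$. If $M$ were infinite, it would thus contain $g^n$ for some $n\geq1$. Then $(g')^n=g^n(g'')^{-n}\in P\cap P^\perp=1$, so $g^n=(g'')^n\in K_1$. This is impossible since $K_1$ is finite, and the claim follows.

By \eqref{eq:perp}, $H\cap P_1(F')^\perp$ is finite for all $F'\supseteq F$. If one of these $P_1(F')$ has rank at least two, then (a) holds. Otherwise they all equal $P$. Then $H$ normalizes $P$, and (b) holds by Fact~\ref{fact:ah}(5).
\end{proof}

\section{A criterion for acylindrical hyperbolicity}\label{sec:criterion}

\subsection{Passing from a normal subgroup to the ambient group}

\begin{proposition}\label{prop:promote}
Let a group $A$ act on a hyperbolic geodesic space. Let $K\trianglelefteq A$ be a normal subgroup that is not virtually cyclic and contains a loxodromic element $g$ which is WPD for $K$. If $C_A(F)$ is finite for some finite $F\subseteq K$, then $A$ is acylindrically hyperbolic.
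\end{proposition}

\begin{proof}
Let triangles be $\delta$-slim, and fix a base point $o$. By Fact~\ref{fact:ah}(3), $g$ has infinitely many pairwise independent $K$-conjugates. Let $g'$ be one that is independent of $g$, and put
\[
F'=\{g,g'\}\cup\{fgf^{-1},\,fg'f^{-1}:f\in F\}.
\]
If $\sigma\in C_A(F')$ and $f\in F$, then $f^{-1}\sigma f\sigma^{-1}$ lies in the finite group $C_K(g)\cap C_K(g')$. So $C_A(F')$ meets only finitely many cosets of $C_A(F)$, and is finite. Inserting further conjugates of $g$ into a list of $F'$, we obtain $K$-conjugates $f_1,\dots,f_k$ of $g$ such that $C_A(f_1,\dots,f_k)$ is finite and $f_i,f_{i+1}$ are independent for each $i$ modulo $k$.

Put $z=f_1^n\cdots f_k^n$, for $n$ to be chosen, and $u_i=f_1^n\cdots f_{i-1}^n$. Define $(y_j)_{j\in\Z}$ by
\[
y_{(i-1)n+t}=u_if_i^to\quad(1\leq i\leq k,\ 0\leq t\leq n),\qquad y_{j+kn}=zy_j .
\]
Any $n+1$ consecutive terms lie in a translate of one of the $k$ sequences
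\[
\dots,\ f_i^{-2}o,\ f_i^{-1}o,\ o,\ f_{i+1}o,\ f_{i+1}^2o,\ \dots,
\]
and these are quasi-geodesics by independence. By the local-to-global principle, for all large $n$ the sequence $(y_j)$ is a quasi-geodesic with constants independent of $n$. So $z$ is loxodromic. Moreover, there is $D$, independent of $n$, such that $y_j$ is within $D$ of every geodesic from $y_s$ to $y_t$ whenever $s\leq j\leq t$.

Put $\varepsilon=4\delta+2D+1$. Fix $n$ so large that, for each $i$, there is $M_i<n$ for which only finitely many elements of $K$ move both $o$ and $f_i^{M_i}o$ by at most $2\varepsilon$. Let $\Sigma$ be the set of elements of $A$ that move each of $y_0,\dots,y_{kn}$ by at most $\varepsilon$.

We claim that $\Sigma$ is finite. Put $h_i=u_if_iu_i^{-1}$, so that $h_iy_j=y_{j+1}$ for $(i-1)n\leq j<in$. For such $j$ and for $\sigma\in\Sigma$,
\[
d(\sigma h_iy_j,h_i\sigma y_j)\leq d(\sigma y_{j+1},y_{j+1})+d(y_j,\sigma y_j)\leq2\varepsilon .
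\]
Thus $\sigma^{-1}h_i^{-1}\sigma h_i\in K$ moves both $u_io$ and $u_if_i^{M_i}o$ by at most $2\varepsilon$. It therefore takes finitely many values as $\sigma$ ranges over $\Sigma$. So $\Sigma$ meets finitely many cosets of $C_A(h_1,\dots,h_k)$. This group is finite, because $\langle h_1,\dots,h_k\rangle=\langle f_1,\dots,f_k\rangle$. The claim follows.

Finally we show that $z$ is WPD for $A$. Given $R$, let $\gamma$ be a geodesic from $z^{-M}o$ to $z^Mo$. For $0\leq j\leq kn$ choose $p_j\in\gamma$ within $D$ of $y_j$. Take $M$ so large that every $p_j$ is more than $R+2\delta$ from both ends of $\gamma$. If $\sigma\in A$ moves both ends of $\gamma$ by at most $R$, then, as quadrilaterals are $2\delta$-slim, $\sigma p_j$ is within $2\delta$ of a point $q_j(\sigma)\in\gamma$. Since $\gamma$ has finite length, these elements $\sigma$ fall into finitely many classes such that $d(q_j(\sigma),q_j(\tau))\leq1$ for all $j$ whenever $\sigma,\tau$ are in the same class. For such a pair, $\tau^{-1}\sigma\in\Sigma$. So each class is finite, and $z$ is WPD for $A$. Fact~\ref{fact:ah}(1) completes the proof.
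\end{proof}

\subsection{Separating balls}
The graphs on which our groups act need not be hyperbolic. The following weaker structure suffices.

\begin{definition}\label{def:control}
Let $K\leq A$. We say that $(A,K)$ is \emph{tree-controlled} if there are
\begin{itemize}
\item a connected graph $X$ with an action of $A$, and a tree $T$ with an action of $K$;
\item a $K$-equivariant map $e\mapsto x_e$ from the edges of $T$ to the vertices of $X$;
\item a hyperbolic element $g\in K$ and a non-degenerate segment $I$ of its axis with trivial pointwise stabilizer in $K$;
\item integers $r,c\geq1$,
\end{itemize}
such that the following hold for all edges $e',e''$ of $T$.
\begin{enumerate}[(B1)]
\item For each edge $e$ of $(e',e'')$, every path in $X$ from $x_{e'}$ to $x_{e''}$ meets the ball $B(x_e,r)$.
\item If $\nu(e',e'')$ is the largest number of edge-disjoint $K$-translates of $I$ in $(e',e'')$, then $\nu(e',e'')\leq c\,(d(x_{e'},x_{e''})+1)$.
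\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:hat}
If $(A,K)$ is tree-controlled, then $A$ acts on a hyperbolic graph on which $g$ is loxodromic and WPD for $K$.
\end{proposition}

\begin{proof}
The metric $d$ and all balls refer to $X$. Define a graph $\widehat X$, with metric $\widehat d$, on the same vertex set. Distinct vertices $x,y$ are adjacent in $\widehat X$ if, for every vertex $p$ with $d(p,x)>3r$ and $d(p,y)>3r$, some path in $X$ from $x$ to $y$ avoids $B(p,r)$. Then $X\subseteq\widehat X$, and $A$ acts on $\widehat X$. The definition immediately gives:
\begin{itemize}
\item[$(*)$] If $B(p,r)$ meets every path in $X$ from $x$ to $y$, then $B(p,3r)$ contains a vertex of every path in $\widehat X$ from $x$ to $y$.
\end{itemize}

\emph{Hyperbolicity.} Let $\gamma$ be a geodesic of $X$ from $x$ to $y$, and let $\beta$ be the vertex set of a path in $\widehat X$ from $x$ to $y$. We claim that $\widehat d(z,\beta)\leq4r+1$ for every vertex $z$ of $\gamma$. Let $z'$ be the last vertex of $\gamma$, up to and including $z$, with $d(z',\beta)\leq4r$. It suffices to show that $\widehat d(z',z)\leq1$.

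If not, some ball $B(p,r)$ with $d(p,z')>3r$ and $d(p,z)>3r$ meets every path in $X$ from $z'$ to $z$. It contains a vertex $w$ of $\gamma$ between $z'$ and $z$, and $w$ is more than $2r$ from both. As $\gamma$ is geodesic, the ball misses the parts of $\gamma$ from $x$ to $z'$ and from $z$ to $y$. So it meets every path in $X$ from $x$ to $y$. By $(*)$, $d(w,\beta)\leq4r$, contradicting the choice of $z'$.

By the claim, triangles formed by geodesics of $X$ are uniformly slim in $\widehat X$, and a geodesic of $X$ joining vertices at $\widehat d$-distance at most one has uniformly bounded $\widehat d$-diameter. These two properties imply that $\widehat X$ is hyperbolic \cite[Proposition~3.1]{Bow}.

\emph{A distance estimate.} Put $m=c(6r+1)+1$. If $\nu(e',e'')\geq j(m+1)$, we can choose edges $e_1,\dots,e_j$ of $(e',e'')$ with $\nu(e_s,e_t)\geq m$ for $s\neq t$. By (B2), the balls $B(x_{e_s},3r)$ are pairwise disjoint. By (B1) and $(*)$, each contains a vertex of every path in $\widehat X$ from $x_{e'}$ to $x_{e''}$. Hence
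\begin{equation}\label{eq:lower}
\widehat d(x_{e'},x_{e''})\geq\frac{\nu(e',e'')}{m+1}-2 .
\end{equation}
In particular, $g$ is loxodromic on $\widehat X$.

\emph{The WPD property.} Let $\ell$ be the axis of $g$ in $T$, let $e$ be an edge of $\ell$, and fix $R$. By \eqref{eq:lower}, there is $L$ such that $[e',e'']\cap\ell$ has length at most $L$ whenever $\widehat d(x_{e'},x_{e''})\leq R$. Choose $M$ so that $J=(e,g^Me)$ contains a translate $I'$ of $I$ at distance more than $L$ from both of its ends. Suppose $h\in K$ moves $x_e$ and $g^Mx_e$ by at most $R$. We have
\[
J\subseteq[e,he]\cup hJ\cup[hg^Me,g^Me],
\]
and the first and last of these segments miss $I'$. So $h^{-1}$ restricts to one of the finitely many isometric embeddings of $I'$ in $J$. This restriction determines $h$, since $I'$ has trivial pointwise stabilizer.
\end{proof}

\section{Connected defining graphs}\label{sec:connected}

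\begin{proposition}\label{prop:connected}
Let $\Gamma$ be connected and irreducible with at least two vertices. If $\Inn(G)$ is discrete, then $(\Aut(G),G)$ is tree-controlled.
\end{proposition}

\begin{proof}
Let the vertices of $X$ be the non-trivial elements of $G$ whose centralizer is not infinite cyclic. Join two distinct vertices when they commute. The group $\Aut(G)$ acts on $X$.

Let $D$ be the set of non-trivial elements of the groups $G_u$, $u\in V$. If $x\in G_u\setminus\{1\}$ and $w\in N(u)$, then $C_G(x)\geq\langle x\rangle\times G_w$. So $D$ and its conjugates consist of vertices of $X$. Since $\Gamma$ is connected, $D$ lies in one component of $X$. As $s\in D\cap sDs^{-1}$ for each $s\in D$, this component is $G$-invariant.

Consider a vertex $x$ of $X$ acting on a tree $T_u$. We claim:
\begin{itemize}
\item[$(\dagger)$] Some vertex $y$ of $X$ commutes with $x$ and fixes $\Char(x)$ pointwise. Hence $d(x,x_e)\leq2$ for every edge $e$ of $\Char(x)$.
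\end{itemize}
If $x$ is elliptic, take $y=x$. If $x$ is hyperbolic, then $C_G(x)$ acts on its axis by translations. Since $C_G(x)$ is not infinite cyclic, some $y\neq1$ lies in the kernel of this action. The group $C_G(y)$ contains both a hyperbolic element and a non-trivial elliptic element, so it is not cyclic. Thus $y$ is a vertex of $X$. Finally, $y$ commutes with $x_e$ whenever it fixes $e$. This proves $(\dagger)$.

Next, $X$ is connected. If a vertex $x$ is hyperbolic on some $T_u$, then $(\dagger)$ joins it to a conjugate of an element of $D$. Otherwise, all irreducible factors of $\Pc(x)$ have rank one, by Lemma~\ref{lem:axis}. Then $x$ commutes with its coordinate in one of them, which is conjugate to an element of $D$.

Take $T=T_v$, $g$ and $I$ from Corollary~\ref{cor:segment}, with the map $e\mapsto x_e$ of Section~\ref{sec:prelim}. Let $x_0,\dots,x_k$ be a path in $X$ from $x_{e'}$ to $x_{e''}$. The union of the subtrees $\Char(x_i)$ is connected and meets $e'$ and $e''$, so it contains $(e',e'')$. By $(\dagger)$, condition (B1) holds with $r=2$.

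Also by $(\dagger)$, no $\Char(x_i)$ contains a translate of $I$. Consider edge-disjoint translates of $I$ in $(e',e'')$. The first edge of each lies in some $\Char(x_i)$, and by convexity no $\Char(x_i)$ contains two of these first edges. So $\nu(e',e'')\leq k+1$, which is (B2) with $c=1$.
\end{proof}

\section{Free products}\label{sec:free}

In this section $G$ is any group that is not virtually cyclic, $\Inn(G)\leq A\leq\Aut(G)$, and $\cH$ is an $A$-invariant family of subgroups of $G$, possibly empty. A \emph{splitting} is a tree with at least one edge, together with a minimal action of $G$ in which edge stabilizers are trivial and every member of $\cH$ fixes a vertex.

\begin{proposition}\label{prop:free}
Suppose that a splitting exists, and that some finite set $F_0\subseteq G$ has no common fixed vertex in any splitting. Then $(A,G)$ is tree-controlled.
\end{proposition}

We assume these hypotheses for the rest of the section. Note that $G$ is a non-trivial free product, so $Z(G)=1$. No splitting is a line, since $G$ is not virtually cyclic.

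\subsection{Splittings and walls}

\begin{lemma}\label{lem:test}
Some $g\in G$ is hyperbolic in every splitting.
\end{lemma}

\begin{proof}
We first show that if $[x,y]\neq1$ fixes a vertex $p$ of a splitting, then so does $L=\langle x,y\rangle$. Edge stabilizers are trivial, so the stabilizer $L_p$ is a free factor of $L$. If it were proper, it would be cyclic by Grushko's theorem. But an abelian retract of $L$ contains no non-trivial commutator of $L$. Hence $L_p=L$.

List $F_0\setminus\{1\}$ as $f_1,\dots,f_k$. Put $g_1=f_1$. Let $g_{i+1}=[g_i,f_{i+1}]$ if this element is non-trivial, and $g_{i+1}=g_i$ otherwise. A vertex fixed by $g_{i+1}$ is fixed by $g_i$ and $f_{i+1}$. In the first case this was just shown. In the second, $f_{i+1}$ commutes with $g_i\neq1$, which fixes at most one vertex. So a vertex fixed by $g=g_k$ would be fixed by $F_0$.
\end{proof}

Fix such a $g$. Collapsing all edges outside one orbit turns a splitting into a splitting. Hence the axis of $g$ meets every orbit of edges of every splitting. In particular, \emph{every splitting has finitely many orbits of edges}.

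Let $\Omega$ be the set of elements that are hyperbolic in every splitting. For an oriented edge $e$ of a splitting, with reverse $\bar e$, let $\Omega(e)$ be the set of $x\in\Omega$ whose attracting end lies in front of $e$. The \emph{wall} of $e$ is the partition $W(e)=\{\Omega(e),\Omega(\bar e)\}$ of $\Omega$, and its two parts are its \emph{half-spaces}. Both are non-empty, because $e$ lies on the axis of a conjugate of $g$. Twisting a splitting by an element of $A$ gives a splitting. So $A$ acts on the set of walls, and the inner automorphism defined by $h$ sends $\Omega(e)$ to $\Omega(he)$.

Two walls, or two edges defining them, \emph{cross} if each half-space of one meets each half-space of the other. Edges of the same splitting never cross. The edges of a splitting that cross a given wall, if there are any, form a subtree. Indeed, each half-space of an edge in $(a,b)$ contains a half-space of $a$ or of $b$.

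\begin{lemma}\label{lem:finite}
Let $T,T'$ be splittings and let $e'$ be an edge of $T'$. There is a finite subtree $Z\subseteq T$ with the following property: if an edge $a$ outside $Z$ points away from $Z$, then $\Omega(a)$ lies in one half-space of $e'$. In particular, only finitely many edges of $T$ cross $e'$.
\end{lemma}

\begin{proof}
Since $G$ acts freely on the edges of $T$, there is an equivariant map $q$ from the edges of $T$ to the vertices of $T'$. Take a copy $\{u\}\times T'$ for each vertex $u$ of $T$. For each edge $a$ of $T$ with endpoints $u_1,u_2$, join $(u_1,q(a))$ to $(u_2,q(a))$ by an edge. The result is a tree on which $G$ acts diagonally. Edge stabilizers are trivial, members of $\cH$ fix vertices, and $g$ is hyperbolic. So the minimal invariant subtree $M$ is a splitting, and has finitely many orbits of edges.

The edges $\{u\}\times e'$ lie in distinct orbits, so only finitely many of them lie in $M$. Let $Z$ be a non-empty finite subtree of $T$ containing the corresponding vertices $u$. Let $a$ be as in the statement, and let $M_a$ be the part of $M$ lying over the half-tree in front of $a$. Then $M_a$ is connected and its projection to $T'$ does not contain $e'$. So this projection lies on one side of $e'$. If $x\in\Omega(a)$ and $(u,u')$ is a vertex of $M$, then $x^k(u,u')\in M_a$ for all large $k$. Hence the attracting end of $x$ in $T'$ lies on that side.
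\end{proof}

\subsection{A shortest splitting}
From now on, $T$ is a splitting in which the translation length $n\geq1$ of $g$ is as small as possible. It has a single orbit of edges, since otherwise collapsing an orbit would reduce $n$. Let $(e_j)_{j\in\Z}$ be the consecutive edges of the axis $\ell$ of $g$, oriented towards the attracting end, so that $ge_j=e_{j+n}$. Since $T$ is not a line, each period of $\ell$ contains a vertex of valence at least three. Therefore
\begin{equation}\label{eq:strict}
\Omega(e_{j+n})\subsetneq\Omega(e_j)\qquad(j\in\Z).
\end{equation}

\begin{lemma}\label{lem:whitehead}
No edge of any splitting crosses both $e_j$ and $e_{j+n}$.
\end{lemma}

\begin{proof}
Suppose that an edge $e'$ of a splitting $T'$ crosses both. Then it crosses all of $e_j,\dots,e_{j+n}$. For an edge $a$ of $T$, let $D(a)\subseteq T'$ be the union of the edges crossing $a$. By equivariance, every $D(a)$ is a non-empty subtree, and
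\begin{equation}\label{eq:meet}
D(a)\cap D(a')\neq\varnothing\quad\text{for consecutive edges $a,a'$ of any translate of }\ell .
\end{equation}
We construct two splittings in which the translation lengths of $g$ add up to $n$. This contradicts the choice of $T$.

\emph{Construction.} By Lemma~\ref{lem:finite}, the edges of $T$ crossing $e'$ form a finite subtree. Let $v$ be a leaf of it, and let $a_0$ be the only edge at $v$ that crosses $e'$. Let $L$ be the stabilizer of $v$. Let $R$ be the $L$-tree obtained from $T'$ by collapsing all edges outside the orbit $Le'$. Write $p_1,p_2$ for the endpoints of $e'$ in $R$.

For an edge $a$ at $v$ and $b\in L$, the edge $be'$ crosses $a$ if and only if $a=ba_0$. So the image of $D(a)$ in $R$ is the single edge $be'$ if $a=ba_0$, and is a single vertex if $a\notin La_0$. For $i=1,2$, let $p_i(a)=bp_i$ in the first case, and let $p_i(a)$ be that vertex in the second. The maps $a\mapsto p_i(a)$ are $L$-equivariant.

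Form a $G$-tree $\widetilde T_i$ from $T$ as follows. Replace each vertex $hv$ by a copy $hR$ of $R$, and attach the end of the edge $ha$ at $hv$ to $hp_i(a)$. Call the edges coming from $T$ \emph{old} and the others \emph{new}. Edge stabilizers in $\widetilde T_i$ are trivial. Each member of $\cH$ fixes a vertex of $\widetilde T_i$, since it does so in both $T$ and $T'$. Let $M_i$ be the minimal invariant subtree. It maps onto $T$, so it contains every old edge.

\emph{The tree $M_i$ contains a new edge.} By symmetry, take $i=1$. Since $a_0$ crosses $e'$, some $x\in\Omega$ has its attracting end on the $v$-side of $a_0$ in $T$, and on the $p_2$-side of $e'$ in $T'$. Let $a\neq a_0$ be the edge at $v$, oriented away from $v$, with $x\in\Omega(a)$. The set $\Omega(\bar a)$ contains a half-space of $a_0$, so it meets both half-spaces of $e'$. As $a$ does not cross $e'$, the set $\Omega(a)$ lies in one half-space of $e'$, namely the one on the $p_2$-side. Every edge of $T'$ crossing $a$ separates the attracting ends of two elements of $\Omega(a)$, so it lies on the $p_2$-side of $e'$. Hence $p_1(a)$ lies on the $p_2$-side of $e'$ in $R$, whereas $p_1(a_0)=p_1$. The new edge $e'$ thus separates the old edges $a$ and $a_0$, and lies in $M_1$.

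Consequently, collapsing the old edges of $M_i$ produces a splitting $T_i$.

\emph{Translation lengths.} The axis of $g$ in $\widetilde T_i$ consists of the edges of $\ell$, joined by geodesics in copies of $R$. So the translation length of $g$ in $T_i$ is the sum of the numbers $d_R(p_i(a),p_i(a'))$ over the vertices of the form $hv$ in one period of $\ell$. Here $ha$ and $ha'$ are the two edges of $\ell$ at $hv$. By \eqref{eq:meet}, the images of $D(a)$ and $D(a')$ in $R$ intersect. We deduce that
\begin{equation}\label{eq:count}
d_R(p_1(a),p_1(a'))+d_R(p_2(a),p_2(a'))=|\{a,a'\}\cap La_0| .
\end{equation}
Indeed, if both images are vertices, they coincide and the left side is $0$. If one is an edge and the other a vertex, the vertex is an endpoint of the edge and the left side is $1$. If both are edges, they are distinct and adjacent, and the left side is $0+2$, $2+0$ or $1+1$.

Each edge $a$ of $T$ has exactly one endpoint $u$ such that $(a,u)$ lies in the $G$-orbit of $(a_0,v)$. So the right side of \eqref{eq:count} sums to $n$ over a period of $\ell$. The translation lengths of $g$ in $T_1$ and $T_2$ therefore add up to $n$, as required.
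\end{proof}

\begin{lemma}\label{lem:persist}
Every splitting has an oriented edge $e'$ such that
\[
\Omega(g^2e_0)\subseteq\Omega(e')\subseteq\Omega(e_0).
\]
\end{lemma}

\begin{proof}
Take $e'$ on the axis of $g$, oriented towards the attracting end. For every $j$ we have $g\in\Omega(e_j)\cap\Omega(e')$ and $g^{-1}\in\Omega(\bar e_j)\cap\Omega(\bar e')$. So if $e_j$ does not cross $e'$, then one of $\Omega(e_j)$, $\Omega(e')$ contains the other.

By Lemma~\ref{lem:finite}, $\Omega(e_j)\subseteq\Omega(e')\subseteq\Omega(e_{-j})$ for all large $j$. Together with \eqref{eq:strict}, this shows that there is a largest $j$ with $\Omega(e')\subseteq\Omega(e_j)$. By Lemma~\ref{lem:whitehead}, one of $e_{j+1}$, $e_{j+1+n}$ does not cross $e'$. By maximality of $j$, its half-space lies in $\Omega(e')$. Thus
\[
\Omega(e_{j+1+n})\subseteq\Omega(e')\subseteq\Omega(e_j).
\]
Translating $e'$ by a power of $g$, we may assume $0\leq j<n$, and the result follows.
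\end{proof}

\subsection{The graph of walls}
A wall $W$ \emph{separates} $W_1$ from $W_2$ if $U_1\subsetneq U\subsetneq U_2$ for some half-spaces $U_1,U,U_2$ of $W_1,W,W_2$. Equal or crossing walls are separated by no wall. For any other pair $W_1,W_2$, exactly one of the four intersections of half-spaces is empty. So the inclusion $U_1\subsetneq U_2$ is unique up to taking complements. This gives the first two observations below.
\begin{enumerate}[(S1)]
\item If $W$ separates $W_1$ from $W_2$, so does every wall separating $W_1$ from $W$.
\item If $W$ and $W'$ separate $W_1$ from $W_2$, so does every wall separating $W$ from $W'$.
\item If $a,b,c$ are edges of one splitting and $W(c)$ separates $W(a)$ from $W(b)$, then $c$ lies in $(a,b)$.
\end{enumerate}
For (S3), note that otherwise one half-space of $c$ lies in a half-space of $a$ and in a half-space of $b$. It then cannot strictly contain a half-space of either.

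\begin{proof}[Proof of Proposition~\ref{prop:free}]
Let the vertices of $X$ be the walls of all splittings. Join two distinct walls if there is a splitting at most $2n$ of whose walls separate them. The group $A$ acts on $X$. For an edge $e$ of $T$, put $x_e=W(e)$.

The graph $X$ is connected. Indeed, by (S3), consecutive edges of a splitting have equal or adjacent walls. Now let $e'$ be as in Lemma~\ref{lem:persist}. A wall of $T$ separating $W(e_0)$ from $W(e')$ also separates $W(e_0)$ from $W(g^2e_0)$. By (S3) there are at most $2n$ of these. So $W(e')$ is equal or adjacent to $W(e_0)$.

Put $I=[e_0,g^{6n+4}e_0]$, which has trivial pointwise stabilizer. For $e'$ as above, \eqref{eq:strict} shows that the walls $W(g^{3j+1}e')$, $0\leq j\leq2n$, are distinct and separate $W(e_0)$ from $W(g^{6n+4}e_0)$. Hence:
\begin{itemize}
\item[$(\ddagger)$] If $a,b$ are edges of $T$ and $(a,b)$ contains a translate of $I$, then in every splitting more than $2n$ walls separate $W(a)$ from $W(b)$.
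\end{itemize}

Now let $e',e''$ be any edges of $T$, and let $W_0,\dots,W_k$ be a path in $X$ from $W(e')$ to $W(e'')$. For each edge $e$ of $(e',e'')$, one of the following holds:
\begin{enumerate}[(i)]
\item some $W_i$ equals or crosses $W(e)$;
\item $W(e)$ separates some $W_i$ from $W_{i+1}$.
\end{enumerate}
Indeed, orient $e$ towards $e''$. If (i) fails, then for each $i$ exactly one of $\Omega(\bar e)$, $\Omega(e)$ strictly contains a half-space of $W_i$. It is $\Omega(\bar e)$ for $i=0$ and $\Omega(e)$ for $i=k$, which gives (ii). In case (i), $d(W(e),W_i)\leq1$ by the definition of $X$. In case (ii), the same holds by (S1). So (B1) holds with $r=1$.

For (B2), choose at least $\nu(e',e'')/2$ edges in $(e',e'')$, with a translate of $I$ between any two of them. Let $a,b$ be two of the chosen edges. By $(\ddagger)$ and (S2), they cannot both satisfy (ii) with the same $i$, because $W_i$ and $W_{i+1}$ are adjacent.

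Nor can they both satisfy (i) with the same $i$. To see this, let $T'$ be a splitting having $W_i$ as a wall. By $(\ddagger)$, some wall $W'$ of $T'$ separates $W(a)$ from $W(b)$. If $W_i$ equals or crosses $W(a)$, then both half-spaces of $W_i$ meet the side of $W'$ that strictly contains a half-space of $a$. The same applies to $b$ and the other side of $W'$. So $W_i$ would cross $W'$, which is impossible for two walls of $T'$.

Hence $\nu(e',e'')/2\leq2k+1$, and (B2) holds with $c=4$.
\end{proof}

\section{Acylindrical hyperbolicity of automorphism groups}\label{sec:aut}

\subsection{The discreteness criterion}
We return to the graph product $G=\Gamma\cG$.

\begin{proof}[Proof of Theorem~\ref{thm:between}]
The group $G=\Inn(G)$ is normal in $A$ and is not virtually cyclic. If $A$ is acylindrically hyperbolic, Lemma~\ref{lem:normal} gives a finite $F\subseteq G$ whose pointwise stabilizer in $A$ is finite. Enlarging $F$ makes this stabilizer trivial, so $A$ is discrete.

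Conversely, suppose that $A$ is discrete, so that $C_A(F)=1$ for some finite $F\subseteq G$. By Propositions~\ref{prop:promote} and~\ref{prop:hat}, it suffices to show that $(A,G)$ is tree-controlled. If $\Gamma$ is connected, this follows from Proposition~\ref{prop:connected}, since $\Inn(G)\leq A$ is discrete. Suppose then that $\Gamma$ is disconnected. The group $G$ has a free product decomposition in which every vertex group lies in a factor, and we check the remaining hypothesis of Proposition~\ref{prop:free}.

Under (b), take $\cH=\varnothing$. Vertex stabilizers of splittings are proper free factors, so the finite set in (b) serves as $F_0$.

Under (c), let $\cH$ consist of the conjugates of the vertex groups. For each connected component of $\Gamma$, put in $F_0$ one non-trivial element of a vertex group from that component. In a splitting, each $G_v$ fixes a unique vertex, and this is also the only vertex fixed by any non-trivial element of $G_v$. Groups at adjacent vertices of $\Gamma$ commute, so they fix the same vertex. A vertex fixed by $F_0$ would therefore be fixed by $G$, which is impossible.
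\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aut}]
Let $A$ be one of the three groups. The first paragraph of the previous proof used none of (a)--(c), so $A$ is discrete if it is acylindrically hyperbolic. Conversely, let $F\not\subseteq\{1\}$ be a finite set with trivial pointwise stabilizer in $A$.

Let $A=\Aut(G)$. Suppose that $G=B*C$ with $F\subseteq B$ and $C\neq1$. Fixing $B$ and conjugating $C$ by a non-trivial element of $B$ defines a non-trivial automorphism that fixes $F$, a contradiction. So Theorem~\ref{thm:between}(b) applies.

Let $A$ be $\ASpe(G)$ or $\ISpe(G)$. If $\Gamma$ had infinitely many connected components, one of them, say $\Lambda$, would satisfy $F\subseteq G_{V\setminus\Lambda}$. Conjugating $G_\Lambda$ by a non-trivial element of $G_{V\setminus\Lambda}$, and fixing $G_{V\setminus\Lambda}$, would give a non-trivial element of $\ISpe(G)$ that fixes $F$. So Theorem~\ref{thm:between}(c) applies.
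\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:explicit}]
Let $A_0\leq\ASpe(G)$ be generated by the partial conjugations and the automorphisms preserving every $G_v$. By \cite[Theorem~1.7]{PR}, $A_0$ is discrete exactly under the conditions in (1). By \cite[Corollary~1.6]{PR}, $A_0=\ASpe(G)$ when $\Gamma$ has a finite component witness set. So these conditions characterize discreteness of $\ASpe(G)$, and (1) follows from Theorem~\ref{thm:aut}. The same two results of \cite{PR}, in their versions for $\ISpe(G)$, give (2).

If $G$ is countable, then $\Aut(G)$ is a Polish group. By the Baire category theorem it is discrete if and only if it is countable. This gives (3).
\end{proof}

\subsection{A counterexample}
The free group $F_\infty$ of countably infinite rank is the graph product of copies of $\Z$ over an infinite edgeless graph. This graph is irreducible and has a finite star base. Nevertheless, the conclusion of Theorem~\ref{thm:between} fails for it.

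\begin{proposition}\label{prop:example}
There is a discrete group $A$ with $\Inn(F_\infty)\leq A\leq\Aut(F_\infty)$ that is not acylindrically hyperbolic.
\end{proposition}

\begin{proof}
Let $Q$ be free on $t_1,t_2,\dots$. Let $K_0$ be free on symbols $a_q$, $q\in Q$, with $Q$ acting by $p\cdot a_q=a_{pq}$. Given $K_{i-1}$ with its $Q$-action and an element $g_i\in K_{i-1}$, put
\[
K_i=\bigl\langle K_{i-1},\ x_{i,q}\ (q\in Q)\ \big|\ x_{i,qt_i}=(q\cdot g_i)\,x_{i,q}\ \ (q\in Q)\bigr\rangle .
\]
Extend the action by $p\cdot x_{i,q}=x_{i,pq}$. The relations eliminate all but one of the new generators on each coset $q\langle t_i\rangle$. So $K_i$ is the free product of $K_{i-1}$ and a free group. Hence $K=\bigcup_iK_i\cong F_\infty$, and the $a_q$ are part of a basis of $K$. Each $K_i$ is countable, so a diagonal enumeration lets us choose the $g_i$ so that every element of $K$ occurs among them.

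Put $A=K\rtimes Q$. Suppose that $kq\in A$, with $k\in K$ and $q\in Q$, centralizes $a_1$ and $a_{t_1}$. Then $a_q$ is conjugate to $a_1$ in $K$, so $q=1$. Then $k$ commutes with two distinct basis elements, so $k=1$. Thus conjugation embeds $A$ in $\Aut(K)$ as a discrete subgroup containing $\Inn(K)$.

In $A$ we have $g_i=t_ix_{i,1}t_i^{-1}x_{i,1}^{-1}$, so every element of $K$ is a commutator. Therefore every quasimorphism $A\to\mathbb R$ is bounded on $K$.

Suppose that $A$ is acylindrically hyperbolic. By Fact~\ref{fact:ah}(4), $K$ contains a loxodromic WPD element $g$. As $A$ is torsion-free, $E(g)\cong\Z$. This subgroup is hyperbolically embedded in $A$ \cite[Theorem~6.8]{DGO}. A real-valued homomorphism on a hyperbolically embedded subgroup extends to a quasimorphism of the ambient group \cite[Theorem~1.4]{HO}. We obtain a quasimorphism of $A$ that is unbounded on $\langle g\rangle\leq K$, a contradiction.
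\end{proof}

\end{document}
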